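\documentclass{llncs}

\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SA}{\mathit{SA}}
\newcommand{\Rank}{\mathit{Rank}}
\newcommand{\Occ}{\mathit{Occ}}

\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\begin{document}
\title{Substring Suffix Selection by Lazy Comparisons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A \emph{substring suffix selection} query specifies a substring of a preprocessed text $T$ of length $n$ and an integer $k$, and asks for the $k$-th smallest suffix of that substring. Babenko, Gawrychowski, Kociumaka and Starikovskaya proved that linear space suffices to answer such queries in $\Oh(\log^{2+\eps} n)$ time.

We give a short proof of their theorem, with query time $\Oh(\log^2 n)$. The data structure is a suffix array with longest common prefix queries and an ordinary wavelet tree. A query is a binary search that compares each pivot with the unknown answer only until their order is clear, and remembers the prefix of the answer seen so far. No data structure for periods, borders or internal pattern matching is needed.
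\end{abstract}

\section{Introduction}

The smallest and the largest suffix of a string can be found in linear time~\cite{Duval}, and so can the suffix of any prescribed rank~\cite{FM}. When many such questions concern substrings of one text $T[1..n]$, it is natural to preprocess $T$ and answer each of them without reading the substring. The suffix array of $T$ does not do this by itself, because cutting suffixes short changes their order. For $T=\texttt{aaab}$, cutting off the last letter reverses the order of the three longest suffixes.

Queries for the minimal and the maximal suffix of a substring were introduced in~\cite{BKS}. Both now have constant-time solutions~\cite{SSS,MinSuf}, and we do not revisit them. Our subject is the general problem, with arbitrary $k$. Babenko, Gawrychowski, Kociumaka and Starikovskaya~\cite{SSS} solved it in $\Oh(n)$ space and $\Oh(\log^{2+\eps}n)$ query time, for any $\eps>0$. They run a binary search over the suffixes of $T$ and compute the exact rank of every pivot among the suffixes of the query substring. This requires \emph{prefix-suffix queries}, which list all suffixes of one substring that are prefixes of another, followed by a case analysis of the reported progressions. Prefix-suffix queries are delegated to the period data structure of~\cite{Periods}, which in turn rests on fast range successor queries~\cite{NN}. A faster implementation comes from internal pattern matching~\cite{IPM}, whose data structure is itself substantial. The query time for selection was later reduced to $\Oh(\log n)$ by means of wavelet suffix trees~\cite{WST}, again with the help of internal pattern matching; see also~\cite{Thesis}.

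We prove the theorem of~\cite{SSS}, with query time $\Oh(\log^2 n)$, from textbook components alone. The point is that a binary search does not need the rank of a pivot. It only needs to know on which side of the answer the pivot lies. We decide this by looking at prefixes of the pivot of doubling lengths, starting from the prefix of the answer that is already known. Each doubling either settles the comparison or doubles the known prefix, so the \emph{whole query} makes only $\Oh(\log n)$ of them. A single doubling is easy enough to be done in $\Oh(\log n)$ time with a plain wavelet tree. The resulting bound is weaker than that of~\cite{WST}; what we gain is the simplicity of the proof.

Several ingredients are borrowed. The outer binary search and the use of range counting come from~\cite{SSS}. Reusing a matched prefix during a binary search goes back to Manber and Myers~\cite{MM}, and doubling to Karp, Miller and Rosenberg~\cite{KMR}. Range queries on the suffix array were used to find occurrences in a window in~\cite{MN}, and, for windows of doubling lengths, to find borders in~\cite{Periods}. Fact~\ref{fct:prog} is well known: see~\cite{BG,PR} for its first half, and~\cite{SSS,WST} for uses of its second half. We include a direct proof. Our contribution is the amortized comparison with the unknown answer (Lemmas~\ref{lem:step} and~\ref{lem:test}), which makes prefix-suffix queries unnecessary.

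All algorithms are deterministic and run on the word RAM. Space is measured in words of $\Omega(\log n)$ bits, and letters can be compared in constant time.

\section{Preliminaries}

We write $T[i..j]$ for the substring of $T$ occupying positions $i,\ldots,j$, and abbreviate $T[1..j]$ to $T[..j]$ and $T[i..|T|]$ to $T[i..]$. Substrings of $T$ are always represented by their endpoints. Suffixes are non-empty, whereas prefixes may be empty. A string $u$ \emph{occurs at} position $p$ if $T[p..]$ starts with $u$. The integer interval $[a,b]$ is empty when $a>b$. The symbol $\prec$ denotes the strict lexicographic order, in which a string comes after its proper prefixes.

\begin{observation}\label{obs:order}
Let $w$ be a prefix of $y$. A string $z$ that does not start with $w$ is either smaller than both $w$ and $y$, or larger than both. In particular, if $w\preceq z\preceq y$, then $z$ starts with $w$.
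\end{observation}

Indeed, such a string $z$ is a proper prefix of $w$ or has a mismatch with $w$, so the letters of $y$ that follow $w$ do not affect the comparison.

\section{Suffix Array and Range Queries}

The \emph{suffix array} $\SA[1..n]$ lists the positions $p$ of $T$ in increasing order of $T[p..]$. The next lemma collects everything that we use without proof. Part~(a) is provided by the LCP array with range minimum queries~\cite{CHL,BFC}. Parts~(b) and~(c) are range counting and range quantile queries on a wavelet tree~\cite{GGV} built over $\SA$, which takes $\Oh(n\log n)$ bits; see~\cite[Sections~2 and~4.1]{GNP}.

\begin{lemma}\label{lem:tools}
In $\Oh(n\log n)$ time one can build an $\Oh(n)$-space data structure that stores $\SA$ and supports the following operations:
\begin{enumerate}[(a)]
\item compare two substrings of $T$, and test if one is a prefix of the other, in $\Oh(1)$ time;
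\item count the entries of $\SA[a..b]$ that lie in a given interval, in $\Oh(\log n)$ time;
\item return the $m$-th smallest entry of $\SA[a..b]$, in $\Oh(\log n)$ time.
\end{enumerate}
\end{lemma}

We use the range queries in the following form.

\begin{lemma}\label{lem:range}
Given substrings $u,v$ of $T$ and an interval $J$ of positions, let $P$ be either of the sets
\[
\{p\in J : u \text{ occurs at } p\},\qquad \{p\in J : u\preceq T[p..]\prec v\}.
\]
Then $|P|$, and the $m$-th smallest element of $P$ for a given $m\le |P|$, can be computed in $\Oh(\log n)$ time.
\end{lemma}
\begin{proof}
In both cases the condition on $T[p..]$ defines a contiguous range $\SA[a..b]$, which we find by binary search using~(a). Now~(b) gives $|P|$, and also the number $m'$ of entries of $\SA[a..b]$ below $\min J$. The requested element is the $(m'+m)$-th smallest entry of the range, which is returned by~(c).\qed
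\end{proof}

\section{Substring Suffix Selection}

\subsection{Data Structure}

We append an arbitrary letter to $T$, so that no query substring reaches the end of the text, and build the structure of Lemma~\ref{lem:tools}. Nothing else is stored.

Fix a query, that is, a substring $x=T[i..j]$ with $j<|T|$ and an integer $k\in[1,|x|]$. Let $s$ be the $k$-th smallest suffix of $x$. The task is to compute $|s|$.

For a string $v$, let $\Rank(v)$ be the number of suffixes of $x$ smaller than $v$, and let $\Occ(v)$ be the number of suffixes of $x$ that start with $v$. By Observation~\ref{obs:order}, in the sorted list of suffixes of $x$ the latter come immediately after the former. Hence
\begin{align}
s\prec v &\iff k\le \Rank(v),\label{eq:less}\\
v \text{ is a prefix of } s &\iff \Rank(v)<k\le \Rank(v)+\Occ(v).\label{eq:prefix}
\end{align}

\subsection{Doubling a Prefix}

We first show how $\Rank$ changes when a string is extended to about twice its length. This needs one combinatorial fact.

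\begin{fact}\label{fct:prog}
Let $u$ be a non-empty string and let $J\subseteq[i,j]$ be an interval with at most $|u|+1$ elements. The positions $p_1<\cdots<p_m$ in $J$ at which $u$ occurs form an arithmetic progression, and the sequence $T[p_1..j],\ldots,T[p_m..j]$ is lexicographically monotone.
\end{fact}
\begin{proof}
Let $p$, $q=p+d$ and $r=q+e$ be three consecutive such positions, so that $d+e\le|u|$. For $0\le t<|u|$ we have
\[
T[p+e+t]=
\begin{cases}
T[q+e+t]=T[r+t] & \text{if } t<d,\\
T[r+t-d]=T[q+t-d]=T[p+t] & \text{if } t\ge d,
\end{cases}
\]
because the offsets $e+t$ and $t-d$, respectively, fall inside $u$. In both cases the letter is $u[t+1]$. Thus $u$ occurs at $p+e$, strictly between $p$ and $r$, which forces $p+e=q$, that is, $e=d$.

Now let $d\le|u|$ be the difference of the progression and put $z_h=T[p_h..j]$. Then $z_h=u[..d]\,z_{h+1}$ for all $h<m$. Cancelling the common prefix $u[..d]$ shows that $z_h\prec z_{h+1}$ if and only if $z_{h+1}\prec z_{h+2}$.\qed
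\end{proof}

\begin{lemma}\label{lem:step}
Given a substring $v$ of $T$ and a prefix $u$ of $v$ with $1\le|v|\le 2|u|+1$, we can compute $\Occ(v)$ and $\Rank(v)-\Rank(u)$ in $\Oh(\log n)$ time.
\end{lemma}
\begin{proof}
Call a suffix $T[p..j]$ of $x$ \emph{long} if it has at least $|v|$ letters, that is, if $p\in I=[i,\,j-|v|+1]$, and \emph{short} otherwise. The value $\Occ(v)$ is the number of positions in $I$ at which $v$ occurs, so Lemma~\ref{lem:range} provides it. It remains to count the suffixes $z$ of $x$ with $u\preceq z\prec v$.

This condition depends only on the first $|v|$ letters of $z$. A long suffix $T[p..j]$ therefore satisfies it if and only if $u\preceq T[p..]\prec v$, and Lemma~\ref{lem:range} counts such positions $p\in I$.

If $u$ is empty, then $|v|=1$ and there are no short suffixes. Otherwise, by Observation~\ref{obs:order}, we must count the short suffixes that start with $u$ and are smaller than $v$. The short suffixes starting with $u$ correspond to the occurrences of $u$ at positions in
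\[
J=[\max(i,\,j-|v|+2),\ j-|u|+1],
\]
an interval with at most $|v|-|u|\le|u|+1$ elements. By Fact~\ref{fct:prog}, these positions form an arithmetic progression and the suffixes form a monotone sequence. Lemma~\ref{lem:range} gives the number of positions and the first two of them (if they exist), after which any term is available in constant time. One comparison reveals the direction of the sequence, and a binary search with $\Oh(\log n)$ constant-time comparisons counts its terms smaller than $v$.\qed
\end{proof}

\subsection{Query}

Although $s$ is unknown, we can compare it with substrings of $T$ in logarithmic amortized time.

\begin{lemma}\label{lem:test}
Any sequence of $q$ tests ``is $s\prec y$?'', for non-empty substrings $y$ of $T$ given one at a time, can be answered in $\Oh((q+\log n)\log n)$ total time.
\end{lemma}
\begin{proof}
Throughout the sequence we keep a prefix $u$ of $s$ together with $\Rank(u)$. Initially $u$ is empty and $\Rank(u)=0$.

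If $u$ is not a prefix of $y$, then by Observation~\ref{obs:order} we have $s\prec y$ if and only if $u\prec y$, which is checked in constant time. Otherwise we repeat the following round.
\begin{enumerate}
\item Let $v$ be the prefix of $y$ of length $\min(|y|,2|u|+1)$. Obtain $\Rank(v)$ and $\Occ(v)$ from Lemma~\ref{lem:step}, and use~\eqref{eq:prefix} to decide whether $v$ is a prefix of $s$.
\item If $v=y$ or $v$ is not a prefix of $s$, stop and report whether $k\le\Rank(v)$. Otherwise set $u:=v$, which is a prefix of both $s$ and $y$.
\end{enumerate}
When we stop, $s\prec y$ is equivalent to $s\prec v$: trivially if $v=y$, and by Observation~\ref{obs:order} if $v$ is not a prefix of $s$. So the reported answer is correct by~\eqref{eq:less}.

Each round takes $\Oh(\log n)$ time, and either ends a test or increases $|u|$ to $2|u|+1$. Since $u$ is never shortened and $|u|\le|s|\le n$, there are at most $q+\log_2(n+1)$ rounds in total.\qed
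\end{proof}

Two binary searches now find $s$. The first runs over $\SA$ and finds the smallest suffix $S$ of $T$ with $s\prec S$. To see that $S$ exists, write $s=T[p..j]$. As $j<|T|$, the string $s$ is a proper prefix of $T[p..]$. Hence $s\prec S\preceq T[p..]$, and Observation~\ref{obs:order} shows that $s$ is a prefix of $S$.

The second search runs over the non-empty prefixes of $S$. Since $s\prec S[..\ell]$ holds exactly when $\ell>|s|$, it finds $|s|$.

The two searches make $\Oh(\log n)$ tests, which cost $\Oh(\log^2 n)$ time by Lemma~\ref{lem:test}. The amortization takes place within one query, so this is a worst-case bound. We have proved the following theorem, which implies the bound of~\cite{SSS} for every $\eps>0$.

\begin{theorem}\label{thm:main}
For every text of length $n$ there is an $\Oh(n)$-space data structure that, given a substring $x$ and an integer $k\in[1,|x|]$, finds the $k$-th lexicographically smallest suffix of $x$ in $\Oh(\log^2 n)$ time. It can be built in $\Oh(n\log n)$ time.
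\end{theorem}

\section{Conclusion}

We showed that substring suffix selection reduces to $\Oh(\log n)$ range queries on the suffix array and $\Oh(\log^2 n)$ comparisons of substrings. The same data structure answers the inverse query: applying Lemma~\ref{lem:step} to the prefixes of a substring $y$ of lengths $0,1,3,7,\ldots,|y|$ yields $\Rank(y)$ in $\Oh(\log^2 n)$ time.

We leave two questions. Can the range queries of successive rounds share their work, so that an equally elementary argument gives the $\Oh(\log n)$ bound of~\cite{WST}? And can the $\Omega(\log n/\log\log n)$ lower bound for linear space, also shown in~\cite{WST}, be matched?

\end{document}
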